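# The minimax Wasserstein exponent for deep composite generators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lee, Kwon and Chae considered distributions generated by compositions of β-Hölder maps whose coordinates each depend on t variables. They proved the Wasserstein rate $n^{-\beta/(2\beta+t)}$ for a GAN and the lower bound $n^{-\beta/(2\beta+t-2)}$, and asked for an estimator attaining the latter. We improve their upper bound by a power of $n$ for every choice of the parameters, by an amount that does not depend on the dimensions. For $t\ge4$, $\beta\ge1$ and sufficiently deep and wide compositions, we determine the minimax exponent, uniformly in the noise level. It has three phases as a function of the latent dimension. The earlier lower bound is sharp only in the first.

## 1. The model and previous results

We observe $X_k=g(Z_k)+\sigma\xi_k$ for $1\le k\le n$. The $Z_k$ are uniform on $[0,1]^d$, the $\xi_k$ are standard Gaussian in $\mathbb R^D$, all are independent, and $0\le\sigma\le1$. Let $Q_g$ be the law of $g(Z_1)$.

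As in [1], the class $\mathcal G_0$ consists of the maps
$$g=h_q\circ\cdots\circ h_0,\qquad h_i:I_i^{d_i}\to I_{i+1}^{d_{i+1}},\qquad d_0=d,\quad d_{q+1}=D .$$
Here the $I_i\subset[-K,K]$ are intervals and $I_0\supset[0,1]$. Each coordinate $h_{ij}$ depends on at most $t_i\le d_i$ variables and has $C^{\beta_i}$ norm at most $K$. For integer $\beta$, the space $C^\beta$ requires Lipschitz derivatives of order $\beta-1$. The minimax risk is
$$\mathfrak M_n(\sigma)=\inf_{\hat Q}\sup_{g\in\mathcal G_0}\mathbb E\,W_1(\hat Q,Q_g).$$

Let $\mathbb P_n$ be the empirical measure and $d_{\mathcal F}(P,Q)=\sup_{f\in\mathcal F}|Pf-Qf|$. A *GAN estimator* with generators $\mathcal G$ and discriminators $\mathcal F$ is $Q_{\hat g}$, where $\hat g\in\mathcal G$ is measurable in the data and
$$d_{\mathcal F}(Q_{\hat g},\mathbb P_n)\le\inf_{g\in\mathcal G}d_{\mathcal F}(Q_g,\mathbb P_n)+\epsilon_{\rm opt}.$$

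We write all rates as $n^{-1/(2+\kappa)}$, so smaller $\kappa$ is better. Put
$$p=\max_i\frac{t_i}{\beta_i\prod_{l>i}(\beta_l\wedge1)},$$
which is $t_*/\beta_*$ in [1]. Up to logarithms, the best previous results known to me are the following.

* Lee, Kwon and Chae [1, Theorem 2] give a GAN with risk $n^{-1/(2+p)}+\sigma+\epsilon_{\rm opt}$. This improved the value $\kappa=2p$ of Chae, Kim, Kim and Lin [2].
* When $d\le D$, all $\beta_i\ge1$ and $t_i\le\min_jd_j$, [1, Theorem 4] gives a lower bound with $\kappa=\max_i(t_i-2)/\beta_i$. The lower bound given there for the effect of noise is $\sigma/\sqrt n$.
* Stéphanovitch, Aamari and Levrard [3] obtain the sharp value $\kappa=(d-2)_+/\beta$ for a single unstructured $C^\beta$ generator on the $d$-torus, with $\beta\ge2$ and no noise. This corresponds to $q=0$ and $t_0=d$. Tang and Yang [4] treat smooth densities on submanifolds. Neither result exploits composite structure.

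## 2. New results

Say that $\mathcal G_0$ has **index** $\kappa$ if for every $\varepsilon>0$ there are $c,C>0$ such that, for all $n\ge2$ and $\sigma\in[0,1]$,
$$c\,n^{-\varepsilon}\big(n^{-1/(2+\kappa)}+\sigma\big)\le\mathfrak M_n(\sigma)\le C\big(n^{-1/(2+\kappa)+\varepsilon}+\sigma\big).$$
In every statement involving a lower bound, $K$ is assumed to exceed a constant depending only on the other parameters of $\mathcal G_0$.

**Theorem 1 (the minimax exponent).** Let $t_i=t\ge4$ and $\beta_i=\beta\ge1$ for all $i$. Suppose $t\le d\le D$, $\;t^{q-1}\ge d$, and $d_1,\dots,d_q\ge3d$. Then $\mathcal G_0$ has index
$$\kappa_*=\begin{cases}(t-2)/\beta,& d\le2+\beta(t-2),\\[2pt] (d-2)/\beta^2,& 2+\beta(t-2)\le d\le\beta t,\\[2pt] (t/\beta)(1-2/d),& d\ge\beta t.\end{cases}$$
A GAN attains the upper bound. The same conclusion holds for $t\in\{2,3\}$ if, in addition, $d\ge t\beta^2/(2\beta-1)$.

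For example, let $t=4$ and $\beta=2$. The bounds of [1] are $n^{-1/4}$ and $n^{-1/3}$. The true rates, up to $n^{o(1)}$, are:

| $d$ | 4, 5, 6 | 7 | 8 | 16 |
|---|---|---|---|---|
| rate | $n^{-1/3}$ | $n^{-4/13}$ | $n^{-2/7}$ | $n^{-4/15}$ |

Thus the estimator sought in [1, Section 6] does not exist in general.

For general parameters, put
$$a=\prod_i(\beta_i\wedge1),\qquad T=t_0\cdots t_q,\qquad T_i=d\wedge(t_0\cdots t_i).$$
Let $b=\min_i\beta_i$ if this minimum is at least 1, and $b=a$ otherwise. Then $\mathcal G_0$ is bounded in $C^b$, and $a=b\wedge1$.

**Theorem 2 (upper bounds).** Let $\kappa$ be one of the following.

(a) For arbitrary parameters,
$$\kappa_1=p\,(1-2/s)_+,\qquad s=D\wedge(d/a).$$

(b) For arbitrary parameters,
$$\kappa_2=p\max\Big\{1-\frac{2a}T,\ \frac T{T+pb}\Big\}.$$

(c) If $d\ge2$, all $\beta_i\ge1$ and all $t_i\le d$,
$$\kappa_3=\max_i\max\Big\{\frac{t_i-2}{\beta_i},\ \Big(1-\frac2d\Big)\frac{t_i\wedge(T_i/b)}{\beta_i},\ \Big(1-\frac2d\Big)\frac{t_i}{\beta_i+b-1}\Big\}.$$

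Put $\delta=n^{-1/(2+\kappa)}$. Let $\mathcal G$ be any class of continuous maps at Hausdorff distance at most $\delta$ from $\mathcal G_0$ in the uniform norm. There is a finite class $\mathcal F$, independent of $\sigma$, such that every GAN estimator satisfies
$$\sup_{g\in\mathcal G_0}\mathbb E\,W_1(Q_{\hat g},Q_g)\le C\big(\lambda_n\,n^{-1/(2+\kappa)}+\sigma+\epsilon_{\rm opt}\big).$$
Here $\lambda_n=(\log n)^C$ in (a) and (b), and $\lambda_n=n^\varepsilon$ for any fixed $\varepsilon>0$ in (c).

Both $\kappa_1$ and $\kappa_2$ are always strictly smaller than $p$. Moreover, $\kappa_2$ does not depend on $d$, $D$ or the widths.

One may take for $\mathcal G$ those sparse ReLU networks of [1, proof of Theorem 2], built for accuracy $\delta$, that lie within $\delta$ of $\mathcal G_0$. Our discriminators are $O(\log n)$-Lipschitz. Rescaling them to be 1-Lipschitz only multiplies the term $\epsilon_{\rm opt}$ by $O(\log n)$.

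**Theorem 3 (lower bounds).** Let all $\beta_i\ge1$ and let $\varepsilon>0$.

(a) Let $0\le l<i<q$ and let $s$ be an integer with $2\le s\le d\wedge D$. Suppose $t_i,t_q\ge2$, $\;t_l\cdots t_{i-1}\ge s$, and $d_1,\dots,d_q\ge s+t_i\lceil s/t_l\rceil$. Then
$$\mathfrak M_n(\sigma)\ge c\,n^{-1/(2+\kappa)-\varepsilon},\qquad \kappa=\frac{s-2}{\beta_i\max\{\beta_l,\,s/t_i\}}.$$

(b) $\mathfrak M_n(\sigma)\ge c\,\sigma n^{-\varepsilon}$.

**Corollary 4 (further exact cases).** Let all $\beta_i\ge1$.

1. If $q=0$ and $4\le t_0\le d\wedge D$, the index is $(t_0-2)/\beta_0$, however large $d$ and $D$ are.
2. If all $t_i=t\ge4$, all $\beta_i=\beta$, all $d_i\ge t$, and $d\le2+\beta(t-2)$, the index is $(t-2)/\beta$ at every depth.
3. Suppose the hypotheses of Theorem 3(a) hold with $s=d\wedge D\ge\beta_lt_i$ and $t_i/\beta_i=p$. Then the index is $p(1-2/s)$.

**Scope.** We determine exponents, not subpolynomial factors. Outside Theorem 1 and Corollary 4, our upper and lower bounds need not match. As in [1], no computational efficiency is claimed.

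**Sources of ideas.** Using one discriminator for each pair of net points is the device of [1], and goes back to Yatracos [5]. We apply it separately at each spatial scale. Multiscale bounds for $W_1$ are standard; see [3, 6].

The main step of the upper bound reduces smooth maps to polynomials on small cubes, as in Yomdin's quantitative Sard theorem [7]. It then counts dimensions by an argument adapted from Bernstein's theory of holonomic modules [8]. The lower bound uses a digit encoding in the spirit of Whitney [9], Kolmogorov [10] and Kaufman [11]. The versions we need are proved below.

### Conventions and standard facts

Constants may depend on the parameters of $\mathcal G_0$ and on $\varepsilon$. They never depend on $n$, $\sigma$, $\delta$ or the scale $r$. Write $L_\delta=\log(e/\delta)$.

By Whitney extension, we regard each $h_{ij}$ as a function on $\mathbb R^{t_i}$, supported in a fixed cube, with $C^{\beta_i}$ norm at most $C$. For each $g$ we fix one such representation. Its *wiring* is the list of variables read by each $h_{ij}$. There are finitely many wirings.

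We use the following classical facts.

* **(F1)** A bounded set of $C^\beta$ functions on a fixed cube of $\mathbb R^t$ splits into at most $\exp(C\eta^{-t/\beta})$ sets of uniform diameter at most $\eta$, for $\eta\le1$ [12].
* **(F2)** For $b\ge1$, $\|F\circ G\|_{C^b}\le C\|F\|_{C^b}$, with $C$ depending on $\|G\|_{C^b}$. For $b>1$, $\|\nabla u\|_\infty\le C\|u\|_\infty^{1-1/b}\|u\|_{C^b}^{1/b}$.
* **(F3)** In each dimension $k$, fix a smooth $\phi$ supported in $[-1,1]^k$, with integral 1 and vanishing moments of orders $1,\dots,\lceil\max\beta_i\rceil$. Put $\phi_M=M^k\phi(M\cdot)$. For $M\ge1$, $0<\gamma\le\max\beta_i$ and $\|u\|_{C^\gamma}\le1$,
$$\|\phi_M*u-u\|_\infty\le CM^{-\gamma},\qquad\|\partial^\alpha(\phi_M*u)\|_\infty\le C_\alpha M^{(|\alpha|-\gamma)_+}.$$
* **(F4)** (Jackson.) A smooth $F$ on a unit cube is uniformly within $C_kN^{-k}\max_{|\alpha|\le k}\|\partial^\alpha F\|_\infty$ of a polynomial of degree at most $N$.

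## 3. From entropy at each scale to a GAN

For $0<r\le1$, let
$$\mathcal F_r=\{f\in C^\infty(\mathbb R^D):\ \|\partial^\alpha f\|_\infty\le r^{1-|\alpha|}\text{ for all }\alpha\},\qquad\|\mu\|_r=\sup_{f\in\mathcal F_r}|\mu f|.$$
Note that $\|Q_g-Q_{g'}\|_r\le C\|g-g'\|_\infty$.

Let $H(r,\eta)$ be the logarithm of the least number of parts in a partition of $\mathcal G_0$ such that $\|Q_g-Q_{g'}\|_r\le\eta$ within each part. The *cost* of a partition, or of a refinement, is the logarithm of the number of parts it creates.

**Proposition 5.** Let $0<\delta\le1$ and $\bar\delta\ge\delta$. Suppose $r^2(1+H(r,\bar\delta))\le V$ for all $r\in[\delta,1]$. If $\mathcal G$ is within uniform Hausdorff distance $\delta$ of $\mathcal G_0$, there is a finite $\mathcal F$ for which
$$\sup_{g\in\mathcal G_0}\mathbb E\,W_1(Q_{\hat g},Q_g)\le C\big(L_\delta\bar\delta+L_\delta\sqrt{V/n}+\sigma+\epsilon_{\rm opt}\big).$$

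*Proof.* Sums over $r$ run over the $O(L_\delta)$ numbers $2^{-j}\in[\delta,1]$.

Take a real Schwartz function $\varphi$ with integral 1 and Fourier support in $[-1,1]^D$, and put $\varphi^{(r)}=r^{-D}\varphi(\cdot/r)$. All generated laws live in a fixed cube. So in the dual formula for $W_1$ it suffices to consider 1-Lipschitz $f$ with $|f|\le C$.

Set $f_1=\varphi*f$ and $f_r=(\varphi^{(r)}-\varphi^{(2r)})*f$ for $r<1$. Then $\|f_r\|_\infty\le Cr$ and $\|f-\sum_rf_r\|_\infty\le C\delta$. Bernstein's inequality for band-limited functions gives $f_r\in C\mathcal F_r$. Hence, for $g,g'\in\mathcal G\cup\mathcal G_0$,
$$W_1(Q_g,Q_{g'})\le C\sum_r\|Q_g-Q_{g'}\|_r+C\delta.\tag{1}$$

For each $r$, choose one representative law from each part of an optimal partition. For each ordered pair $(Q,Q')$ of representatives, choose $f\in\mathcal F_r$ with $(Q-Q')f\ge\|Q-Q'\|_r-\delta$. Call the resulting set $\mathcal D_r$. Then $\log|\mathcal D_r|\le2H(r,\bar\delta)$, and for $g,g'\in\mathcal G\cup\mathcal G_0$,
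$$\|Q_g-Q_{g'}\|_r\le\max_{f\in\mathcal D_r}(Q_g-Q_{g'})f+C\bar\delta .$$
Let $\mathcal F=\{\sum_rf_r:f_r\in\mathcal D_r\}$. By (1),
$$W_1(Q_g,Q_{g'})\le Cd_{\mathcal F}(Q_g,Q_{g'})+CL_\delta\bar\delta.\tag{2}$$

Now let $g$ be the true generator and $P$ the law of $X_1$. Comparing $\hat g$ with an element of $\mathcal G$ within $\delta$ of $g$ gives
$$d_{\mathcal F}(Q_{\hat g},Q_g)\le CL_\delta\delta+2d_{\mathcal F}(\mathbb P_n,P)+2d_{\mathcal F}(P,Q_g)+\epsilon_{\rm opt}.$$
Functions in $\mathcal D_r$ are bounded by $r$. The maximal inequality for finitely many bounded means therefore gives
$$\mathbb E\,d_{\mathcal F}(\mathbb P_n,P)\le C\sum_rr\sqrt{(1+H(r,\bar\delta))/n}\le CL_\delta\sqrt{V/n}.$$
The noise is centred, so Taylor's formula gives $|(P-Q_g)f|\le C\min(r,\sigma^2/r)$ for $f\in\mathcal F_r$. The sum over dyadic $r$ is at most $C\sigma$. Now apply (2). ∎

Consequently, Theorem 2 follows once we prove
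$$r^2H(r,C\delta L_\delta)\le C\delta^{-\kappa}\cdot\begin{cases}L_\delta^C&\text{in (a), (b)},\\ \delta^{-\varepsilon}&\text{in (c)},\end{cases}\qquad\delta\le r\le1.\tag{3}$$

## 4. Proof of Theorem 2(a) and (b)

**Lemma 6.** Let $s=D\wedge(d/a)$ and $\pi=(1/p+b/T)^{-1}$. For $\delta\le r\le1$,
$$H(r,C\delta)\le CL_\delta^C\min\big\{\delta^{-p},\ r^{-s},\ (\delta r^{b/a})^{-\pi}\big\}.$$

*Proof. First bound.* Changing $h_i$ uniformly by $\eta_i\le1$ changes $g$ by at most $C\eta_i^{\prod_{l>i}(\beta_l\wedge1)}$. By (F1), at cost $C\eta^{-p}$ we can therefore partition $\mathcal G_0$ into sets with a common wiring and uniform diameter at most $\eta$. Take $\eta=\delta$.

*Second bound.* Divide $\mathbb R^D$ into half-open cubes $J$ of side $r$, with centres $c_J$. Since $g$ is bounded and $a$-Hölder, its image meets at most $Cr^{-s}$ cubes, out of $Cr^{-D}$ possible ones. Recording which cubes it meets costs $Cr^{-s}L_\delta$.

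On $J$, a function $f\in\mathcal F_r$ differs from its Taylor polynomial of degree $k-1$ by at most $r(D/2)^k/k!$. This is at most $\delta$ for some $k\le CL_\delta$. For each cube that is met, record the moments
$$\int_J\big((x-c_J)/r\big)^\alpha\,dQ_g(x),\qquad|\alpha|<k,$$
to accuracy $\delta r^s$. This costs $Cr^{-s}L_\delta^C$. The corresponding Taylor coefficients of $f$ are bounded by $r/\alpha!$, which is summable over $\alpha$. So the record determines $Q_gf$ to within $C\delta$.

*Third bound.* Let $N=(\delta r^{b/a})^{-\pi}$. At cost $CN$, partition $\mathcal G_0$ into sets with a common wiring and uniform diameter at most $N^{-1/p}$. Within a part, the coordinate $g_j$ depends only on a fixed set $S_j$ of at most $T$ latent variables.

Divide $[0,1]^{S_j}$ into cubes of side $\rho=1/\lceil N^{1/T}\rceil$. Let $\Pi_j$ be the $L^2$ projection onto piecewise polynomials of degree less than $b$. It has rank at most $CN$ and norm at most $C$ on $L^\infty$. At cost $CNL_\delta$, refine the partition so that $\|\Pi_j(g_j-g_j')\|_\infty\le\delta$ within each part.

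For $g,g'$ in the same part and $f\in\mathcal F_r$,
$$(Q_g-Q_{g'})f=\sum_j\int F_j\,(g_j-g'_j)\,dz_{S_j},\qquad F_j=\iint_0^1\partial_jf\big(g'+v(g-g')\big)\,dv\,dz_{S_j^c}.$$
We have $|F_j|\le1$ and $\|F_j\|_{C^b}\le Cr^{-(b\vee1)}=Cr^{-b/a}$. Thus $\|F_j-\Pi_jF_j\|_\infty\le C\rho^br^{-b/a}$. Since $\Pi_j$ is self-adjoint,
$$|(Q_g-Q_{g'})f|\le C\rho^br^{-b/a}N^{-1/p}+C\delta\le C\delta.\qquad∎$$

For $r\le1\le N$ we have
$$r^2\min(r^{-s},N)\le N^{(1-2/s)_+}.\tag{4}$$
With $N=\delta^{-p}$, this proves (3) for $\kappa_1$.

For $\kappa_2$, note that the first and third bounds of Lemma 6 agree at $r_0=\delta^{pa/T}$. For $r\le r_0$ we have $r^2\delta^{-p}\le\delta^{-p(1-2a/T)}$. On $[r_0,1]$, the power function $r^2(\delta r^{b/a})^{-\pi}$ is largest at an endpoint. Its endpoint values are $\delta^{-p(1-2a/T)}$ and $\delta^{-\pi}$. Since $\pi=pT/(T+pb)$, this proves (3) for $\kappa_2$. ∎

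## 5. Proof of Theorem 2(c)

If $b=1$, then $\kappa_3\ge\kappa_1$ and part (a) suffices. Assume $b>1$.

We will linearize around a coarse approximation of the layers. We then show that test functions at scale $r$ detect only a small number of linear functionals of the remaining perturbations.

### 5.1 Pushforwards of polynomials

**Lemma 7.** Let $\Omega\subset\mathbb R^m$ be a compact box, and let $\Psi:\mathbb R^m\to\mathbb R^t$ be a polynomial map of degree at most $\ell$, where $\ell\ge1$. The space of signed measures
$$\{\Psi_\#(\Pi\,1_\Omega\,du):\ \Pi\text{ a polynomial of degree at most }k\}$$
has dimension at most $C(m,t,\ell)(k+1)^t$.

The exponent is $t$ rather than $m$, and the constant does not depend on the coefficients of $\Psi$.

*Proof.* We may assume $\Omega=[0,1]^m$. Let $\mathcal A_k$ be the space of distributions on $\mathbb R$ spanned by the functions $u^j1_{[0,1]}$ and the $j$th derivatives of the point masses at 0 and 1, for $0\le j\le k$. Its dimension is at most $3(k+1)$. Both differentiation and multiplication by $u$ map $\mathcal A_k$ into $\mathcal A_{k+1}$.

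Let $\Gamma_k$ be the span of the following distributions on $\mathbb R^m_u\times\mathbb R^t_y$:
$$[\mu,\gamma]:\ \varphi\mapsto\big\langle\mu,\ (\partial_y^\gamma\varphi)(u,\Psi(u))\big\rangle,\qquad\mu\in\mathcal A_{\ell k}^{\otimes m},\quad|\gamma|\le k.$$
These spaces increase with $k$, consist of compactly supported distributions, and satisfy $\dim\Gamma_k\le C(k+1)^{m+t}$. The chain rule gives
$$\partial_{u_j}[\mu,\gamma]=[\partial_j\mu,\gamma]+\sum_{v=1}^t[(\partial_j\Psi_v)\mu,\ \gamma+e_v].$$
Hence $\partial_{u_j}\Gamma_k\subset\Gamma_{k+1}$.

Let $\Gamma_k'$ be the image of $\Gamma_k$ under integration in $u_1$. This operation annihilates $\partial_{u_1}\Gamma_{k-1}\subset\Gamma_k$. Also, $\partial_{u_1}$ is injective on compactly supported distributions. Therefore
$$\dim\Gamma_k'\le\dim\Gamma_k-\dim\Gamma_{k-1}.$$
Sum this over the indices $k+1,\dots,2k+1$. Since the $\Gamma'_k$ increase, we get $(k+1)\dim\Gamma'_k\le\dim\Gamma_{2k+1}$. Thus $\dim\Gamma_k'\le C(k+1)^{m-1+t}$.

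The spaces $\Gamma'_k$ again consist of compactly supported distributions, and $\partial_{u_j}\Gamma'_k\subset\Gamma'_{k+1}$ for $j\ge2$. So we can repeat the argument for $u_2,\dots,u_m$. The final space has dimension at most $C(k+1)^t$. It contains the image of $[\Pi1_\Omega,0]$, which is $\Psi_\#(\Pi1_\Omega\,du)$. ∎

### 5.2 One frequency band of one layer

Fix $\delta\le r\le1$ and put $R=1/r$. Define
$$\overline m_i=\delta^{-1/\beta_i},\qquad\underline m_i=\delta^{-1/(\beta_i+b-1)},\qquad\tau_i=\frac{T_i-t_i}{b-1}.$$
Call layer $i$ *reducible* if $T_i<bt_i$ and $R<\overline m_i$. In that case $0\le\tau_i<t_i$. Set
$$N_i=\begin{cases}\underline m_i^{\,t_i}+\overline m_i^{\,T_i/b}+R^{t_i-\tau_i}\,\overline m_i^{\,\tau_i}&\text{if $i$ is reducible},\\ \overline m_i^{\,t_i}&\text{otherwise}.\end{cases}$$

**Lemma 8.** Let $i$ be reducible and $R\vee\underline m_i\le M\le\overline m_i$. Let $g^0,w:[-1,2]^d\to\mathbb R^D$ and $x:[-1,2]^d\to\mathbb R^{t_i}$ satisfy
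$$\|g^0\|_{C^b}+\|w\|_{C^{b-1}}+\|x\|_{C^b}\le C.$$
Suppose that $x$ depends only on a set $S$ of $T_i$ variables. Put
$$I(f,u)=\int_{[0,1]^d}\nabla f(g^0(z))\cdot w(z)\,(\phi_M*u)(x(z))\,dz .$$
Then there is a space $\mathcal V$ of finite signed measures on $\mathbb R^{t_i}$, with $\dim\mathcal V\le C\delta^{-\varepsilon}N_i$, having the following property. For every $f\in\mathcal F_r$ there is $\nu_f\in\mathcal V$ with $\|\nu_f\|_{TV}\le C$ and
$$|I(f,u)-\nu_fu|\le C\delta\qquad\text{for all continuous $u$ with }\|u\|_\infty\le M^{-\beta_i}.$$

*Proof.* We drop the index $i$ from $t,\beta,\tau,\underline m,\overline m$.

*Step 1: smoothing.* Put
$$A=R\vee(M^{1-\beta}/\delta)^{1/b}.$$
The bound $M\le\overline m$ gives $A\ge M^{1/b}$. The bound $M\ge R\vee\underline m$ gives $A\le M$.

Replace $g^0,w,x$ by their convolutions $\tilde g,\tilde w,\tilde x$ with $\phi_A$. By (F3), and since $\|\nabla(\phi_M*u)\|_\infty\le CM^{1-\beta}$, this changes $I(f,u)$ by at most
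$$CM^{-\beta}\big(RA^{-b}+A^{1-b}+MA^{-b}\big)\le CM^{1-\beta}A^{-b}\le C\delta .$$
Integrating out the variables outside $S$, we obtain
$$I(f,u)=\int_{[0,1]^S}G_f(z)\,(\phi_M*u)(\tilde x(z))\,dz+O(\delta),\qquad G_f=\int\nabla f(\tilde g)\cdot\tilde w\,dz_{S^c}.$$
The function $(\nabla f)(\cdot/R)$ has bounded derivatives of all orders. By (F3), $R|\partial^\alpha\tilde g|\le C_\alpha A^{|\alpha|}$ for $|\alpha|\ge1$, and $|\partial^\alpha\tilde w|\le C_\alpha A^{|\alpha|}$ for all $\alpha$. Hence $|\partial^\alpha G_f|\le C_\alpha A^{|\alpha|}$.

*Step 2: local polynomials.* Divide $[0,1]^S$ into cubes $J$ of side $\rho$, where
$$1/\rho=\lceil(M/A)^{1/(b-1)}\rceil.$$
Then $M\rho^{b-1}\le A$. Since $M\le A^b$, we also have $A\rho\ge1/2$.

On $J$, write $\tilde x=P+E$, where $P$ is the Taylor polynomial of degree $\ell=\lceil b\rceil-1$ at the centre. For $|\alpha|\le\ell$ we have $|\partial^\alpha E|\le C\rho^{b-|\alpha|}$. For $|\alpha|>\ell$ we have $|\partial^\alpha E|\le C_\alpha A^{|\alpha|-b}$. It follows that
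$$M|E|\le CA\rho,\qquad M|\partial^\alpha E|\le C_\alpha A^{|\alpha|}\quad(|\alpha|\ge1).\tag{5}$$

A change of variables in the convolution moves $E$ out of the argument of $u$:
$$\int_JG_f\,(\phi_M*u)(\tilde x)\,dz=\int_{J\times Y}F_f(z,y)\,u\big(P(z)+y/M\big)\,dz\,dy,\tag{6}$$
where
$$F_f(z,y)=G_f(z)\,\phi\big(ME(z)-y\big),\qquad Y=[-CA\rho,CA\rho]^t.$$
Note that $\int_{J\times Y}|F_f|\le C|J|$ and $|Y|\le C\delta^{-t}$.

*Step 3: counting dimensions.* By (5), $|\partial_z^\alpha\partial_y^\gamma F_f|\le C_{\alpha,\gamma}A^{|\alpha|}$. After rescaling $J\times Y$ to a unit cube, all derivatives of $F_f$ of order at most $k$ are therefore bounded by $C_k(A\rho)^k$.

Apply (F4) with a fixed $k\ge t(t+1)/\varepsilon$. It gives a polynomial $\Pi_{f,J}$ of degree at most $\lceil A\rho\,\delta^{-\varepsilon/t}\rceil$ that is within $C\delta^{t+1}$ of $F_f$ on $J\times Y$.

The map $\Psi_J(z,y)=P(z)+y/M$ is polynomial of degree at most $\ell$ and does not depend on $f$. Define
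$$\nu_f=\sum_J(\Psi_J)_\#\big(\Pi_{f,J}\,1_{J\times Y}\,dz\,dy\big).$$
Then $\|\nu_f\|_{TV}\le C$, and (6) gives $|I(f,u)-\nu_fu|\le C\delta$. By Lemma 7, all the $\nu_f$ lie in one space of dimension at most
$$C\rho^{-T_i}(A\rho)^t\delta^{-\varepsilon}\le C\delta^{-\varepsilon}A^{t-\tau}M^\tau .$$

It remains to check that $A^{t-\tau}M^\tau\le N_i$. If $A=R$, this quantity is at most $R^{t-\tau}\overline m^{\,\tau}$. Otherwise it equals $(M^{1-\beta}/\delta)^{(t-\tau)/b}M^\tau$, a power function of $M$. At $M=\underline m$ its value is $\underline m^{\,t}$. At $M=\overline m$ its value is $\overline m^{\,(t-\tau)/b+\tau}=\overline m^{\,T_i/b}$. Both values are at most $N_i$. ∎

### 5.3 The entropy bound

**Proposition 9.** $H(r,C\delta L_\delta)\le C\delta^{-\varepsilon}L_\delta^2\sum_iN_i$.

*Proof. Step 1: a coarse partition.* Put $m_i=R\vee\underline m_i$ for reducible layers and $m_i=\overline m_i$ for the others. Partition $\mathcal G_0$ so that, within a part, the wiring is constant and each $h_{ij}$ varies uniformly by at most $m_i^{-\beta_i}$. By (F1), the cost is at most $C\sum_im_i^{t_i}\le C\sum_iN_i$.

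Let $\eta=\max_im_i^{-\beta_i}$. We claim that
$$\eta^{b\wedge2}\le\eta^{2-1/b}\le\delta,\qquad R\eta^2\le\delta.\tag{7}$$
The first inequality uses $b+1/b\ge2$. The second follows from $m_i^{-\beta_i}\le\delta^{\beta_i/(\beta_i+b-1)}\le\delta^{b/(2b-1)}$. For the last, a reducible layer has $Rm_i^{-2\beta_i}\le m_i^{1-\beta_i-b}\le\delta$, and any other layer has $Rm_i^{-2\beta_i}=R\delta^2\le\delta$.

*Step 2: linearization.* Fix a part and an element $g^0=h_q^0\circ\cdots\circ h_0^0$ of it. For $g$ in the same part, put $\Delta_i=h_i-h_i^0$. Let $x_i(z)$ and $x_i^0(z)$ be the inputs to layer $i$ under $g$ and $g^0$.

All layers are Lipschitz, so $x_i-x_i^0=O(\eta)$. By (F2), $\|\nabla\Delta_i\|_\infty\le C\eta^{1-1/b}$. Hence
$$x_{i+1}-x_{i+1}^0=Dh_i^0(x_i^0)(x_i-x_i^0)+\Delta_i(x_i^0)+O(\eta^{b\wedge2}+\eta^{2-1/b}).$$
For $f\in\mathcal F_r$ we also have $f(g)-f(g^0)=\nabla f(g^0)\cdot(g-g^0)+O(R\eta^2)$. Layers that are not reducible satisfy $\Delta_i=O(\delta)$. Iterating and using (7), we get
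$$(Q_g-Q_{g^0})f=\sum_{i\text{ reducible}}\ \sum_j\int\nabla f(g^0)\cdot w_{ij}\ \Delta_{ij}(x_{ij})\,dz+O(\delta).\tag{8}$$
Here $x_{ij}$ consists of the $t_i$ coordinates of $x_i^0$ read by $h_{ij}$, and
$$w_{ij}=\big(\partial_j(h_q^0\circ\cdots\circ h_{i+1}^0)\big)\circ x_{i+1}^0,$$
with $w_{qj}=e_j$. These maps depend only on the fixed representation of $g^0$. The $w_{ij}$ are bounded in $C^{b-1}$. The $x_{ij}$ are bounded in $C^b$ on $[-1,2]^d$ and depend on at most $T_i$ latent variables.

*Step 3: frequency bands.* Fix a reducible $i$ and an index $j$. Let $M$ run over the $O(L_\delta)$ numbers $2^km_i\le\overline m_i$, $k\ge0$. For the largest such $M$, (F3) gives $\phi_M*\phi_M*\Delta_{ij}=\Delta_{ij}+O(\delta)$. Telescope using the identity
$$\phi_{2M}*\phi_{2M}-\phi_M*\phi_M=(\phi_{2M}+\phi_M)*(\phi_{2M}-\phi_M).$$
Together with (F3) and $\|\Delta_{ij}\|_\infty\le m_i^{-\beta_i}$, this yields continuous functions $u_M$ with
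$$\Delta_{ij}=\sum_M\phi_M*u_M+O(\delta),\qquad\|u_M\|_\infty\le CM^{-\beta_i}.$$

For each $(i,j,M)$, take the space $\mathcal V$ of Lemma 8. The functional $\nu\mapsto\nu u_M$ lies in a ball of radius $C$ in the dual of $(\mathcal V,\|\cdot\|_{TV})$. By the volume bound, this ball splits into at most $(C/\delta)^{\dim\mathcal V}$ sets of diameter at most $\delta$.

Refine the partition according to these sets, for all $(i,j,M)$. The cost is at most $C\delta^{-\varepsilon}L_\delta^2\sum_iN_i$. By (8) and Lemma 8, $Q_gf$ varies by at most $C\delta L_\delta$ within each refined part, uniformly over $f\in\mathcal F_r$. ∎

### 5.4 Conclusion

Lemma 6 also gives $H(r,C\delta)\le CL_\delta^CR^d$. Since $\varepsilon$ is arbitrary, (3) follows if each summand $N$ of each $N_i$ satisfies
$$R^{-2}\min(R^d,N)\le\delta^{-\kappa_3}.$$
As in (4), the left side is at most $N^{1-2/d}$. The cases are as follows.

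* *Layer $i$ is not reducible and $T_i\ge bt_i$.* Then $N^{1-2/d}=\delta^{-(1-2/d)t_i/\beta_i}$. This is the second term of $\kappa_3$.
* *Layer $i$ is not reducible and $R\ge\overline m_i$.* Then $R^{-2}N\le\delta^{-(t_i-2)/\beta_i}$. This is the first term.
* *Layer $i$ is reducible, and $N=\underline m_i^{\,t_i}$ or $N=\overline m_i^{\,T_i/b}$.* Then $N^{1-2/d}$ gives the third or the second term, respectively.
* *Layer $i$ is reducible and $N=R^{t_i-\tau_i}\overline m_i^{\,\tau_i}$.* If $R\le\overline m_i^{\,1/b}$, then $N\le\overline m_i^{\,T_i/b}$, which was just treated. On $\overline m_i^{\,1/b}\le R\le\overline m_i$, the power function $R^{-2}N$ is bounded by the larger of its endpoint values $\overline m_i^{\,(T_i-2)/b}$ and $\overline m_i^{\,t_i-2}$. Both are at most $\delta^{-\kappa_3}$, because $T_i-2\le(1-2/d)T_i$.

This proves Theorem 2(c). ∎

## 6. Lower bounds

### 6.1 A testing lemma

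Let $s\le d\wedge D$. Let $\Phi\ge0$ be a nonzero smooth function supported in $[-3/8,3/8]^s$. Let $\mathcal J$ be a family of cubes in $[0,1]^s$ with side $1/R$, centres $c_J$ and disjoint interiors. For $\omega\in\{0,1\}^{\mathcal J}$ and $z=(z_1,\dots,z_s)$, put
$$G_\omega(z)=\Big(z_1+\theta\sum_J\omega_J\Phi(R(z-c_J)),\ z_2,\dots,z_s,\ 0,\dots,0\Big)\in\mathbb R^D.\tag{9}$$
The remaining latent variables are ignored.

**Lemma 10.** There is $c=c(\Phi,s)>0$ with the following property. If all $G_\omega$ lie in $\mathcal G_0$, $\;\theta R\le c$ and $n\theta^2R^{2-s}\le c$, then
$$\mathfrak M_n(\sigma)\ge c\,\theta\,|\mathcal J|R^{-s}.$$

*Proof.* Write $Q_\omega=Q_{G_\omega}$. For small $\theta R$, the map $G_\omega$ is a diffeomorphism of each $J$ onto itself, with Jacobian $1+O(\theta R)$. It is the identity elsewhere.

If $\omega$ and $\omega'$ differ in one coordinate, then $\chi^2(Q_\omega,Q_{\omega'})\le C\theta^2R^{2-s}$. For small $c$, the corresponding $n$-sample laws are within $1/2$ in total variation. Adding noise cannot increase this distance.

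Take a smooth $\zeta$ supported in $(-1/2,1/2)^s$ with $\zeta(v)=v_1$ on $[-2/5,2/5]^s$. Let $f_J(y)=R^{-1}\zeta(R(y_{1:s}-c_J))$. For small $\theta R$,
$$Q_\omega f_J=Q_0f_J+\omega_J\,\theta R^{-s}\textstyle\int\Phi .$$
Every sum $\sum_J\pm f_J$ is $C$-Lipschitz. Hence any estimator satisfies
$$CW_1(\hat Q,Q_\omega)\ge\sum_J|\hat Qf_J-Q_\omega f_J|.$$
Average over uniformly distributed $\omega$. By the two-point testing bound applied to $\omega_J$, as in Assouad's lemma, each summand has expectation at least $\frac18\theta R^{-s}\int\Phi$. ∎

As a first application, suppose $t_i\le\min_jd_j$ and $\beta_i\ge1$. Take $s=t_i$, $R=\lceil n^{1/(2\beta_i+s-2)}\rceil$, all $R^s$ grid cubes, and $\theta=c'R^{-\beta_i}$ with $c'$ small. Layer $i$ can compute $G_\omega$ while the other layers copy coordinates. This recovers the bound of [1]:
$$\mathfrak M_n(\sigma)\ge c\,n^{-1/(2+(t_i-2)/\beta_i)}.\tag{10}$$

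### 6.2 Proof of Theorem 3(a)

Put $t=t_i$ and $\gamma=\max\{\beta_l,s/t\}$. We build an additive map $x:[0,1]^s\to\mathbb R^t$ that assigns separated addresses to many small cubes. No point outside a cube will come close to that cube's address. A function of $t$ variables can then place an independent bump on each $s$-dimensional cube.

**Intervals.** Fix a large integer $B$, and put $\Theta=4B$ and $N=B^s$. The only interval of level 0 is $[0,1]$. An interval of level $k-1$ with left endpoint $y$ has the $B$ children
$$\big[y+(4v+1)\Theta^{-k},\ y+(4v+2)\Theta^{-k}\big],\qquad v=0,\dots,B-1.$$
We call $v=v(I)$ the digit of the child $I$, and write $c_I$ for its centre. The concentric triples of the children are disjoint and lie in the parent. Let $E_k$ be the union of the intervals of level $k$.

Fix $L\ge1$ and put $R=\Theta^L$. Let $\mathcal J$ be the family of the $B^{sL}$ cubes of side $1/R$ that form $E_L^s$.

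**Digit functions.** Take a smooth $\chi:\mathbb R\to[0,1]$ that equals 1 on $[-1/2,1/2]$ and is supported in $(-3/2,3/2)$. For $1\le j\le s$ and $1\le k\le L$, define
$$u_{kj}(y)=N-\sum_{I\text{ of level }k}\big(N-B^{j-1}v(I)\big)\,\chi\big(\Theta^k(y-c_I)\big),$$
$$u_{L+1,j}(y)=N-N\sum_{I\text{ of level }L}\chi\big(4R(y-c_I)\big).$$
Put $U_k(z)=\sum_{j=1}^su_{kj}(z_j)$, so that $0\le U_k\le sN$. For $1\le k\le L$, the following properties hold.

1. If $z\in E_k^s$, then $U_k(z)$ is the integer in $\{0,\dots,N-1\}$ whose base-$B$ expansion lists the level-$k$ digits of $z_1,\dots,z_s$.
2. If $z\notin E_k^s$, then $U_{k+1}(z)\ge N$.
3. $U_{L+1}(c_J)=0$ for every $J\in\mathcal J$.

**The address map.** Let $\Lambda=2\Theta^\gamma$. For $1\le v\le t$, define
$$x_v(z)=c_0\sum_{\substack{1\le k\le L+1\\ k\equiv v\ (\mathrm{mod}\ t)}}\Lambda^{-k}U_k(z).$$
We have $\|u_{kj}\|_{C^{\beta_l}}\le CN\Theta^{k\beta_l}$ and $\Lambda\ge2\Theta^{\beta_l}$. So we can choose $c_0\in(0,1]$, independent of $L$, such that each $x_v$ is a sum of $s$ univariate functions of $C^{\beta_l}$ norm at most $1/s$.

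Since $s,t\ge2$, we have $\Lambda^t\ge4(4B)^s\ge32sN$. Therefore
$$sN\sum_{j\ge1}\Lambda^{-tj}\le\frac1{16}.\tag{11}$$
Put $\lambda=c_0\Lambda^{-L-1}$.

**Claim.** If $J\in\mathcal J$ and $z\in[0,1]^s\setminus J$, then $|x(z)-x(c_J)|_\infty>\lambda/2$.

*Proof.* Let $D_k=U_k(z)-U_k(c_J)$. It suffices to find a residue class $v$ modulo $t$ in which the first nonzero $D_k$ has $|D_k|\ge1$. Indeed, (11) then gives
$$|x_v(z)-x_v(c_J)|\ge\tfrac{15}{16}c_0\Lambda^{-k}>\lambda/2.$$

By properties 1 and 3, every $U_k(c_J)$ is an integer in $\{0,\dots,N-1\}$.

If $z\in E_L^s$, then $D_1,\dots,D_L$ are integers. They are not all zero, because $z\notin J$. Take the class of a nonzero one.

Otherwise, let $k\le L$ be the least index with $z\notin E_k^s$. Then $D_1,\dots,D_{k-1}$ are integers, and $D_{k+1}\ge1$ by property 2. Take the class of $k+1$. It does not contain $k$, because $t\ge2$. ∎

**The bumps.** Let $\psi(y)=\prod_{v=1}^t\chi(6y_v)$, which is supported in $(-1/4,1/4)^t$. Define
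$$h_\omega(y)=\theta\sum_{J}\omega_J\,\psi\big((y-x(c_J))/\lambda\big),\qquad\theta=c_1\lambda^{\beta_i}.$$
By the Claim, the summands have disjoint supports. Hence $\|h_\omega\|_{C^{\beta_i}}\le1$ for a small $c_1$ independent of $L$.

Also by the Claim, the $J$th summand vanishes at $x(z)$ unless $z\in J$. For $z\in J$, the vector $x(z)-x(c_J)$ has one coordinate equal to $\lambda U_{L+1}(z)$ and all others zero. Consequently, on all of $[0,1]^s$,
$$h_\omega(x(z))=\theta\sum_J\omega_J\Phi(R(z-c_J)),\qquad\Phi(y)=\chi\Big(6N\sum_{j=1}^s\big(1-\chi(4y_j)\big)\Big).$$
The function $\Phi$ is smooth, nonnegative, supported in $[-3/8,3/8]^s$ and independent of $L$. It satisfies $\Phi(0)=1$.

**Membership in $\mathcal G_0$.** The map $G_\omega$ of (9) is computed as follows. Unused coordinates are set to zero.

* Every layer before the last copies $z_1,\dots,z_s$.
* Layer $l$ also computes, for each $v$, the sums of the univariate terms of $x_v$ in groups of at most $t_l$. This takes $t\lceil s/t_l\rceil$ coordinates.
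* Layers $l+1,\dots,i-1$ add these partial sums. Since $t_l\cdots t_{i-1}\ge s$, the vector $x(z)$ is available to layer $i$.
* Layer $i$ applies $h_\omega$. The result is copied until layer $q$ adds it to $z_1$.

All nonlinear coordinates have Hölder norm at most 1. We may take $I_j=[-2t_0\cdots t_{j-1},\,2t_0\cdots t_{j-1}]$. Thus $G_\omega\in\mathcal G_0$ once $K$ exceeds a constant independent of $B$ and $L$.

**The rate.** Let $L$ be the least positive integer with $R^{2\gamma\beta_i+s-2}\ge n$. We have $\theta\le c_1R^{-\gamma\beta_i}$ and $\gamma\beta_i\ge1$. Hence $\theta R\le c_1$ and $n\theta^2R^{2-s}\le c_1^2$. For small $c_1$, Lemma 10 gives
$$\mathfrak M_n(\sigma)\ge c\,\theta\,4^{-sL}\ge c_B\,R^{-\gamma\beta_i}\,(4^s2^{\beta_i})^{-L}.$$
Here $R\le\Theta\,n^{1/(2\gamma\beta_i+s-2)}$. Moreover $(4^s2^{\beta_i})^L=R^{e_B}$, where $e_B=\log(4^s2^{\beta_i})/\log(4B)$ tends to 0 as $B\to\infty$. Finally,
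$$\frac{\gamma\beta_i}{2\gamma\beta_i+s-2}=\frac1{2+\kappa}.$$
Choosing $B$ large in terms of $\varepsilon$ proves Theorem 3(a). ∎

### 6.3 Proof of Theorem 3(b)

We use the standard method of moment matching. Assume $\sigma>0$ and fix an integer $k\ge1/(2\varepsilon)$.

Let $\mu_0$ be uniform on $[0,1]$. Let $\mu_1$ have density $1+\frac12P_k$, where $P_k$ is the shifted Legendre polynomial of degree $k$, so that $|P_k|\le1$. These laws are distinct, have equal moments of orders less than $k$, and have smooth quantile functions $V_0,V_1$.

Put $\vartheta=c\,n^{-1/(2k)}$. For small $c$, the generators $(\sigma\vartheta V_j(z_1),0,\dots,0)$, $j=0,1$, belong to $\mathcal G_0$. Their laws are at $W_1$ distance $\sigma\vartheta\,W_1(\mu_0,\mu_1)$.

Only the first coordinate of an observation is informative. After division by $\sigma$, it has density $p_j(y)=\int\varphi(y-\vartheta v)\,d\mu_j(v)$, where $\varphi$ now denotes the standard normal density. Taylor's formula and the moment conditions give
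$$|p_1(y)-p_0(y)|\le C_k\vartheta^k(1+|y|)^ke^{|y|}\varphi(y),\qquad p_0(y)\ge e^{-|y|-1/2}\varphi(y).$$
Thus $\chi^2(p_1,p_0)\le C_k\vartheta^{2k}\le1/(4n)$ for small $c$. Le Cam's two-point bound gives $\mathfrak M_n(\sigma)\ge c'\sigma n^{-1/(2k)}\ge c'\sigma n^{-\varepsilon}$. ∎

## 7. Proofs of Theorem 1 and Corollary 4

**Theorem 1.** The three cases in the statement amount to
$$\kappa_*=\max\Big\{\frac{t-2}\beta,\ \frac{d-2}{\beta\max\{\beta,d/t\}}\Big\}.$$

For the lower bound, combine (10), Theorem 3(b), and Theorem 3(a) with $l=0$, $i=q-1$ and $s=d$. The hypothesis $t^{q-1}\ge d$ ensures $q\ge2$. The width condition holds because $d+t\lceil d/t\rceil\le3d$.

For the upper bound, apply Theorem 2(c), with $\mathcal G$ a finite net and $\epsilon_{\rm opt}=0$. Since $b=\beta$ and $T_i\le d$,
$$\kappa_3\le\max\Big\{\kappa_*,\ \Big(1-\frac2d\Big)\frac t{2\beta-1}\Big\}.$$
If $d\ge t\beta^2/(2\beta-1)$, the last term is at most
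$$\Big(1-\frac2d\Big)\frac{t\wedge(d/\beta)}{\beta}=\frac{d-2}{\beta\max\{\beta,d/t\}}\le\kappa_*.$$
Otherwise $d\le\beta t$ and, by hypothesis, $t\ge4$. The last term is then at most
$$\frac{t-2/\beta}{2\beta-1}\le\frac{t-2}\beta,$$
where the inequality is equivalent to $(\beta-1)(t-4)\ge0$. In both cases $\kappa_3\le\kappa_*$. ∎

**Corollary 4.** In each case Theorem 3(b) supplies the noise term of the lower bound.

1. Here $a=1$, $b=\beta_0$ and $T=t_0$. So $\kappa_2=\max\{t_0-2,\ t_0/2\}/\beta_0=(t_0-2)/\beta_0$, which matches (10).
2. The upper bound in the proof of Theorem 1 used no assumption on depth or width. In the first phase it matches (10).
3. Theorem 3(a) gives $\kappa=t_i(s-2)/(\beta_is)=p(1-2/s)$, which equals $\kappa_1$. ∎
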